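# A short Lagrangian proof of the Chae–Wolf transport estimates in generalized Campanato spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae and Wolf proved that the transport equation is well posed in the generalized Campanato spaces $\mathscr L^s_{q(p,N)}$, including the critical space $\mathscr L^1_{1(p,1)}$. We derive all their main results from an elementary chain rule for local polynomial approximation, applied once to the flow and once to the data. No energy estimate is needed. The resulting bounds are linear in the Campanato norm of the velocity.

## 1. The result

Let $n\ge1$, $1\le p<\infty$ and $1\le q\le\infty$. Functions may be vector valued, and $\|\nabla u\|_\infty$ is the Lipschitz constant of $u$. Let $\mathcal P_N$ be the polynomials of degree at most $N$. Put
$$
\|u\|_{x,r}=\Big(\frac1{|B(x,r)|}\int_{B(x,r)}|u|^p\Big)^{1/p},\qquad
E_N(u;x,r)=\min_{P\in\mathcal P_N}\|u-P\|_{x,r}.
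$$
**The radius $r$ always ranges over $2^{\mathbb Z}$, and $\ell^q$ norms are taken in $r$.** The space $\mathscr L=\mathscr L^s_{q(p,N)}$ consists of those $u\in L^p_{\rm loc}(\mathbb R^n)$ for which
$$
[u]=\sup_x\big\|r^{-s}E_N(u;x,r)\big\|_{\ell^q}<\infty .
$$
Its norm is $\|u\|_{\mathscr L}=[u]+\|u\|_{L^p(B(0,1))}$.

Fix a standard mollifier $\varphi\ge0$ supported in $B(0,1)$, and let $\varphi_r=r^{-n}\varphi(\cdot/r)$. We use three more seminorms:
$$
[u]_*=[u]+\|\nabla(u*\varphi)\|_\infty,\qquad [u]_{\sharp}=[u]+\|\nabla u\|_\infty,
$$
$$
[u]_w=\sup_x\big\|w(r)\,r^{-1}E_1(u;x,r)\big\|_{\ell^q},\qquad w(r)=\big(1+\log_2^+(1/r)\big)^{1-1/q}.
$$
Constants $C$ depend only on $n,p,q,s,N$ and $\varphi$.

We consider distributional solutions of
$$
\partial_tf+v\cdot\nabla f=g\quad\text{in }\mathbb R^n\times(0,T),\qquad f(0)=f_0. \tag{1}
$$

**Theorem.** *Let $f_0\in L^p_{\rm loc}$ and $v,g\in L^1(0,T;L^p_{\rm loc})$, and suppose that $V=\int_0^T\|\nabla v\|_\infty\,dt<\infty$. Then (1) has a unique solution $f\in L^\infty(0,T;L^1_{\rm loc})$, and it lies in $L^\infty(0,T;L^p_{\rm loc})$. Each estimate below holds for all $t\in[0,T]$ whenever the quantities on its right are finite. In that case $f\in L^\infty(0,T;\mathscr L)$.*

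**(A)** *If $N=0$ and $s\in\mathbb R$, then*
$$[f(t)]\le Ce^{CV}\Big([f_0]+\int_0^T[g]\Big).$$

**(B)** *If $N=s=1$, then*
$$[f(t)]_*\le Ce^{CV}\Big(1+\int_0^T[v]_w\Big)\Big([f_0]_*+\int_0^T[g]_*\Big).$$

**(C)** *(The critical case.) If $N=s=q=1$, then $V\le C\int_0^T\|v\|_{\mathscr L}$ holds automatically, and*
$$\|f(t)\|_{\mathscr L}\le Ce^{CV}\Big(1+\int_0^T\|v\|_{\mathscr L}\Big)\Big(\|f_0\|_{\mathscr L}+\int_0^T\|g\|_{\mathscr L}\Big).$$

**(D)** *If $N\ge1$ and $s>1$, then*
$$[f(t)]_\sharp\le Ce^{CV}\Big(1+\int_0^T[v]\Big)\Big([f_0]_\sharp+\int_0^T[g]_\sharp\Big).$$

### Previous work

Parts (A), (B), (C) and (D) contain Theorem 1.1, Theorem 1.2, Corollary 1.4 and Theorem 1.3 of Chae and Wolf [1], respectively. They apply the critical case to the Euler equations in [2]. Numbering and comments refer to the arXiv version of [1]. A few statements printed there need small corrections, which Section 6 lists and justifies.

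The proof in [1] is the only one I know. It constructs the solution by characteristics, but estimates oscillations through a local $L^p$ energy identity. This requires differentiating regularized $L^p$-minimal polynomials in time. The resulting inequality bounds the oscillation at radius $r/2$ by the one at radius $2r$. Closing it requires a calculus of Hardy-type operators on sequences and growth estimates at infinity.

Estimating a transported quantity by composing with the flow is a familiar idea. See Vishik [3] for $B^0_{\infty,1}$, Bernicot and Keraani [4] for BMO and Hölder spaces, and Clop, Jiang, Mateu and Orobitg [5] for quasiconformally invariant spaces. Part (A) is this standard argument. Prats [6] proves bi-Lipschitz composition theorems in Triebel–Lizorkin spaces with non-integer smoothness and finite integrability exponent. These results do not cover the critical space.

### What is new

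The contribution is the proof. We apply a chain rule on a single ball (Lemma 1) to the integral equation of the flow. For $N=1$ the unknown then appears on the *same ball* on both sides, so the scalar Gronwall lemma suffices. None of the machinery described above is needed, and no result of [1] is used.

The proof also gives somewhat more:

- The bounds in (B) and (D) are linear, rather than exponential, in the Campanato seminorm of $v$.
- The exponent $p=1$ is allowed.
- Part (A) holds for every $s$.

The telescoping in Lemma 2 and the lowering of the degree in Lemma 3 are classical devices, going back to Campanato [7] and Marchaud. Versions of both occur in [1]. We prove the forms we need.

### Conventions

The function $E_N(u;x,r)$ is continuous in $x$, so the $\ell^q$ norms above are lower semicontinuous in $x$. Their suprema therefore equal both their essential suprema and their suprema over $\mathbb Q^n$. In particular, the seminorms of a jointly measurable function are measurable in time. We write $L^a(0,T;\mathscr L)$ for the jointly measurable functions whose $\mathscr L$ norm is in $L^a(0,T)$.

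Since $E_N(\cdot;x,r)$ is a quotient norm of $L^p(B(x,r))$, it satisfies Minkowski's integral inequality. Hence so do all our seminorms.

Comparing $u$ with its best polynomial approximation on $B(0,r)$ gives $\|u\|_{0,r}\le C_r\|u\|_{\mathscr L}$. Thus $\mathscr L$ embeds continuously in $L^p_{\rm loc}$, and our uniqueness class contains $L^\infty(0,T;\mathscr L)$.

## 2. Reduction to a composition estimate

Fix $t\in[0,T]$, and let $\Phi_\tau$, $0\le\tau\le t$, be the backward flow:
$$
\Phi_\tau=\mathrm{id}-\int_\tau^t v(\sigma)\circ\Phi_\sigma\,d\sigma. \tag{2}
$$
Let $K$ be the power of $2$ with $e^V\le K<2e^V$. Then $r\mapsto Kr$ is a shift of the set of radii. By Gronwall's lemma, each $\Phi_\tau$ is a $K$-bi-Lipschitz homeomorphism of $\mathbb R^n$, and
$$
|\Phi_\tau(x)|\le K\Big(|x|+\int_0^T|v(0,\sigma)|\,d\sigma\Big). \tag{3}
$$
The integral is finite because $|v(0,\sigma)|\le\|v(\sigma)\|_{0,1}+\|\nabla v(\sigma)\|_\infty$.

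A $K$-bi-Lipschitz map $\Phi$ sends $B(x,r)$ into $B(\Phi(x),Kr)$, and $|\det\nabla\Phi|\ge K^{-n}$ almost everywhere. A change of variables gives
$$
\|h\circ\Phi\|_{x,r}\le K^{2n/p}\|h\|_{\Phi(x),Kr}. \tag{4}
$$

It is classical that the unique solution of (1) is
$$
f(t)=f_0\circ\Phi_0+\int_0^t g(\tau)\circ\Phi_\tau\,d\tau. \tag{5}
$$
The Appendix recalls the proof. By (3) and (4), $f\in L^\infty(0,T;L^p_{\rm loc})$. By Minkowski's inequality, **it remains to estimate $u\circ\Phi_\tau$ in terms of $u$**, for a function $u$ of $x$ alone and uniformly in $\tau$.

## 3. The chain rule

**Lemma 1.** *Let $\Phi$ be $K$-bi-Lipschitz and $u\in L^p_{\rm loc}$. Put $y=\Phi(x)$ and $R=Kr$. Then*
$$
E_0(u\circ\Phi;x,r)\le K^{2n/p}E_0(u;y,R). \tag{6}
$$
*For $N\ge1$, with $C$ independent of $K$,*
$$
E_{N^2}(u\circ\Phi;x,r)\le K^{2n/p}E_N(u;y,R)+C\,\frac{E_0(u;y,R)}{R}\,E_N(\Phi;x,r). \tag{7}
$$

Note that $E_0(u;y,R)/R\le\|\nabla u\|_\infty$.

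*Proof.* For (6), apply (4) to $u$ minus a constant.

For (7), let $P,Q\in\mathcal P_N$ be best approximations of $u$ on $B(y,R)$ and of $\Phi$ on $B(x,r)$, respectively. Then $P\circ Q\in\mathcal P_{N^2}$, and
$$
u\circ\Phi-P\circ Q=(u-P)\circ\Phi+(P\circ\Phi-P\circ Q).
$$
By (4), the first summand gives the first term of (7).

Since constants compete in both minimizations,
$$
\|Q-y\|_{x,r}\le2\|\Phi-y\|_{x,r}\le2R,\qquad E_0(P;y,R)\le2E_0(u;y,R).
$$
All norms on $\mathcal P_N$ are equivalent. After rescaling, the first bound shows that $Q$ and $\Phi$ both map $B(x,r)$ into a ball $B'=B(y,CR)$. The second shows that $|\nabla P|\le CE_0(u;y,R)/R$ on $B'$. Hence
$$
|P\circ\Phi-P\circ Q|\le C\,\frac{E_0(u;y,R)}R\,|\Phi-Q|\quad\text{on }B(x,r),
$$
which gives the second term of (7). ∎

**Proof of (A).** By (6), $[u\circ\Phi_\tau]\le K^{s+2n/p}[u]$. ∎

## 4. The case $N=s=1$

### The flow

Fix $x$ and $r$. Apply $E_1(\cdot;x,r)$ to (2). The identity map contributes nothing, so (7) with $u=v(\sigma)$ gives
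$$
E_1(\Phi_\tau;x,r)\le\int_\tau^t\Big(K^{2n/p}E_1\big(v(\sigma);\Phi_\sigma(x),Kr\big)+C\|\nabla v(\sigma)\|_\infty E_1(\Phi_\sigma;x,r)\Big)d\sigma .
$$
Since $E_1(\Phi_\sigma;x,r)\le Kr$ is bounded in $\sigma$, Gronwall's lemma yields
$$
E_1(\Phi_\tau;x,r)\le Ce^{CV}\int_0^tE_1\big(v(\sigma);\Phi_\sigma(x),Kr\big)\,d\sigma .
$$
Multiply by $w(r)/r$ and take the $\ell^q$ norm. From $w(r)\le2w(2r)$ we get $w(r)\le Kw(Kr)$, and so
$$
[\Phi_\tau]_w\le Ce^{CV}\int_0^T[v]_w. \tag{8}
$$

### The data

It remains to bound the factor $E_0/R$ in (7).

**Lemma 2.** *Let $N=s=1$. Then $r^{-1}E_0(u;x,r)\le Cw(r)[u]_*$. If also $q=1$, then $\|\nabla u\|_\infty\le C\|u\|_{\mathscr L}$.*

*Proof.* Let $a(x,r)=\nabla(u*\varphi_r)(x)$. For affine $P$ we have $a(\cdot,r)-\nabla P=(u-P)*\nabla\varphi_r$. Therefore
$$
|a(x,r)-\nabla P|\le Cr^{-1}\|u-P\|_{x,r}. \tag{9}
$$
Taking for $P$ a best affine approximation on $B(x,r)$ gives
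$$
r^{-1}E_0(u;x,r)\le|\nabla P|+r^{-1}E_1(u;x,r)\le|a(x,r)|+C[u].
$$
So the first claim reduces to $|a(x,r)|\le Cw(r)[u]_*$. Taking for $P$ a best affine approximation on $B(y,2r)$, and using (9) on both balls, gives
$$
|a(x,r)-a(y,2r)|\le Cr^{-1}E_1(u;y,2r)\qquad\text{if }|x-y|\le r. \tag{10}
$$

If $r\le1$, sum (10) with $y=x$ over the $\log_2(1/r)$ steps from $r$ to $1$. Hölder's inequality gives $|a(x,r)|\le|a(x,1)|+Cw(r)[u]$.

If $r\ge2$, then (10) gives $|a(x,r)-a(z,r/2)|\le C[u]$ for $|z-x|\le1$. Average in $z$ against $\varphi(x-z)$. Since
$$\varphi*a(\cdot,r/2)=\varphi_{r/2}*a(\cdot,1),$$
we obtain $|a(x,r)|\le\|a(\cdot,1)\|_\infty+C[u]$. This proves the first claim.

Now let $q=1$, and choose a dyadic $\rho\ge\max(|x|,r,1)$. Sum (10) along the chain
$$(x,r),\ (x,2r),\dots,(x,\rho),\ (0,2\rho),\ (0,\rho),\dots,(0,1).$$
This gives $|a(x,r)|\le|a(0,1)|+C[u]\le C\|u\|_{\mathscr L}$ for all $x$ and $r$. Let $r\to0$. ∎

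**Proof of (B).** Write $\Phi=\Phi_\tau$. Insert Lemma 2 into (7) and use $w(Kr)\le w(r)$. Dividing by $r$ and taking norms gives
$$
[u\circ\Phi]\le K^{1+2n/p}[u]+C[u]_*[\Phi]_w .
$$
Next, (9) with constant $P$, followed by (6) and Lemma 2, gives
$$
|\nabla((u\circ\Phi)*\varphi)(x)|\le CE_0(u\circ\Phi;x,1)\le CK^{2n/p}E_0(u;\Phi(x),K)\le CK^{1+2n/p}[u]_* .
$$
Together with (8), these two bounds prove (B). ∎

**Proof of (C).** Here $w\equiv1$. By Lemma 2, $V\le C\int_0^T\|v\|_{\mathscr L}$ and $[u]_*\le C\|u\|_{\mathscr L}$. So (B) gives the required bound for $[f(t)]$.

Lemma 2 also gives $|u(x)|\le C(1+|x|)\|u\|_{\mathscr L}$, and the same bound for $v(\sigma)$. By (3),
$$
\|u\circ\Phi_\tau\|_{L^p(B(0,1))}\le CK\Big(1+\int_0^T\|v\|_{\mathscr L}\Big)\|u\|_{\mathscr L}.
$$
This controls the remaining part of the norm. ∎

## 5. The case $N\ge1$, $s>1$

Since $\|\nabla(u\circ\Phi_\tau)\|_\infty\le K\|\nabla u\|_\infty$, only $[u\circ\Phi_\tau]$ has to be estimated. Put $m=N+1$. As in (9),
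$$
|D^m(h*\varphi_r)(x)|\le Cr^{-m}E_N(h;x,r). \tag{11}
$$

First suppose that $s>m$, or that $s=m$ and $q<\infty$. If $[h]<\infty$, the right side of (11) tends to $0$ pointwise and boundedly as $r\to0$, so $h\in\mathcal P_N$. A Lipschitz polynomial is affine. Hence $u$ and almost every $v(\sigma)$ are affine. Then so are $\Phi_\tau$ and $u\circ\Phi_\tau$, and $[u\circ\Phi_\tau]=0$.

We may therefore assume that $1<s<m$ or $(s,q)=(m,\infty)$.

**Lemma 3.** *Let $[u]_\sharp<\infty$, and let $\Phi$ be $K$-bi-Lipschitz with $[\Phi]<\infty$. Then*
$$
[u\circ\Phi]\le CK^{s+2n/p}[u]+C\|\nabla u\|_\infty[\Phi]. \tag{12}
$$

*Proof for $1<s<m$.* Let $M=N^2$, and define $[h]'$ like $[h]$ but with $E_M$ in place of $E_N$. By (7), inequality (12) holds with $[u\circ\Phi]'$ on the left. So it suffices to show that $[h]\le C[h]'$ for every Lipschitz $h$.

Let $P\in\mathcal P_M$ be a best approximation of $h$ on $B(x,r)$, and let $\theta<1$ be dyadic. Taylor's formula and the equivalence of norms on $\mathcal P_M/\mathcal P_N$ give
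$$
E_N(P;x,\theta r)\le C(\theta r)^m\sup_{B(x,r)}|D^mP|\le C\theta^mE_N(P;x,r).
$$
Also $E_N(P;x,r)\le2E_N(h;x,r)$, because $M\ge N$. Hence, with $C_0$ independent of $\theta$,
$$
E_N(h;x,\theta r)\le C_0\theta^mE_N(h;x,r)+\theta^{-n/p}E_M(h;x,r).
$$
Let $S_\delta$ be the $\ell^q$ norm of $r^{-s}E_N(h;x,r)$ over $r\ge\delta$. It is finite, since its terms are at most $r^{1-s}\|\nabla h\|_\infty$. Multiply the last display by $(\theta r)^{-s}$ and take the norm over $r\ge\delta/\theta$:
$$
S_\delta\le C_0\theta^{m-s}S_\delta+\theta^{-s-n/p}[h]' .
$$
Fix $\theta$ with $C_0\theta^{m-s}\le\frac12$. Absorb the first term, let $\delta\to0$, and take the supremum in $x$.

*Proof for $(s,q)=(m,\infty)$.* By (11) and Taylor's formula, $[h]$ is comparable to $\|D^mh\|_\infty$. So (12) becomes a standard calculus estimate (compare [6, §2]). We use the Landau–Kolmogorov inequality [8]:
$$
\|D^kh\|_\infty\le C\|\nabla h\|_\infty^{1-\lambda_k}\|D^mh\|_\infty^{\lambda_k},\qquad\lambda_k=\frac{k-1}{m-1},\quad1\le k\le m.
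$$
Almost everywhere, $D^m(u\circ\Phi)$ is a sum of terms $(D^ku\circ\Phi)\,D^{j_1}\Phi\cdots D^{j_k}\Phi$ with $j_i\ge1$ and $\sum j_i=m$. We have $\sum\lambda_{j_i}=1-\lambda_k$ and $\sum(1-\lambda_{j_i})=m\lambda_k$. So each term is at most
$$
C\big(K^m[u]\big)^{\lambda_k}\big(\|\nabla u\|_\infty[\Phi]\big)^{1-\lambda_k}\le CK^m[u]+C\|\nabla u\|_\infty[\Phi].\qquad∎
$$

**Proof of (D).** Suppose first that $\sup_\tau[\Phi_\tau]<\infty$. By (2) and (12),
$$
[\Phi_\tau]\le C\int_\tau^t\Big(K^{s+2n/p}[v(\sigma)]+\|\nabla v(\sigma)\|_\infty[\Phi_\sigma]\Big)d\sigma .
$$
Gronwall's lemma gives
$$
[\Phi_\tau]\le Ce^{CV}\int_0^T[v]. \tag{13}
$$

In general, replace $v$ by $v*\varphi_\varepsilon$. This increases neither $[v]$ nor $\|\nabla v\|_\infty$. All spatial derivatives of positive order of the new field lie in $L^1(0,T;L^\infty)$. Differentiating (2) shows inductively that those of its flow $\Phi^\varepsilon_\tau$ are bounded in $(x,\tau)$. Thus
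$$E_N(\Phi^\varepsilon_\tau;x,r)\le C_{\varepsilon,v}\min(r,r^m).$$
It follows that $\sup_\tau[\Phi^\varepsilon_\tau]<\infty$, so (13) holds for $\Phi^\varepsilon_\tau$. Gronwall's lemma gives $\|\Phi_\tau^\varepsilon-\Phi_\tau\|_\infty\le\varepsilon Ve^V$. By Fatou's lemma, (13) holds for $\Phi_\tau$.

Inserting (13) into (12) proves (D) and completes the proof of the Theorem. ∎

## 6. Comparison with the statements in [1]

**Theorem 1.1 of [1]** is (A) for $-n/q<s<0$.

**Theorem 1.2 of [1].** The seminorm $|u|_{\tilde{\mathscr L}^1_{q(p,1)}}$ used there is exactly $[u]_*$. By (9), $[u]_*\le[u]+C\sup_xE_0(u;x,1)$. So the hypotheses on $f_0$ and $g$ in [1] make the last factor in (B) finite.

The hypotheses on $v$ are that $\|v\|_{\mathscr L}$, $\|\nabla v\|_\infty$ and
$$
W(v)=\sup_x\big\|\big(|j|^{1-1/q}\,2^{-j}E_1(v;x,2^j)\big)_{j\le0}\big\|_{\ell^q}
$$
are integrable in time. (The power $q$ on the oscillation is missing in the printed statement but present in its proof.) Since $[v]_w\le[v]+W(v)$, part (B) gives their estimate with the factor
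$$\exp\Big(C\int_0^T\big(\|\nabla v\|_\infty+W(v)+[v]\big)\Big).$$

For $q=1$ the printed exponent already includes $[v]$, and for $q=\infty$ we have $[v]\le\|\nabla v\|_\infty$. For $1<q<\infty$ the printed exponent omits $[v]$, although this term occurs in their proof. The following example shows that it cannot be omitted.

Take $f_0=x_1$, $g=0$ and $v=(h(x_2),0,\dots,0)$, where
$$h(z)=\sqrt{1+z^2}-\sqrt{\rho^2+z^2},\qquad\rho\ge1.$$
Then $h$ is bounded and $|h'|,|h''|\le1$. So $v\in\mathscr L$, and $\|\nabla v\|_\infty+W(v)$ is bounded independently of $\rho$. The solution is $f=x_1-th(x_2)$, so $[f(t)]=t[v]$. Since $\big|h(z)+\rho-|z|\big|\le1+z^2/\rho$,
$$r^{-1}E_1(v;0,r)\ge c-\frac1r-\frac r\rho,\qquad c=E_1(|x_2|;0,1)>0.$$
The right side is at least $c/2$ for $4/c\le r\le c\rho/4$. Hence $[f(t)]\to\infty$ as $\rho\to\infty$, for every $t>0$.

**Theorem 1.3 of [1]** follows from (D) and $1+y\le e^y$. The spaces $\mathscr L^1_{q(p,1)}$ and $\mathscr L^s_{q(p,0)}$ in its printed conclusion are misprints for the space $\mathscr L^s_{q(p,N)}$ of its hypotheses and proof.

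**Corollary 1.4 of [1]** is (C). Its printed estimate has $[v]$ where (C), like the abstract of [1], has $\|v\|_{\mathscr L}$. The full norm is necessary: for $v\equiv\rho e_1$, $f_0=x_1$ and $g=0$ we have $[v]=V=0$, while $\|f(t)\|_{L^p(B(0,1))}\to\infty$ as $\rho\to\infty$. The seminorm $[f(t)]$ does obey the printed bound, by (B) with $q=1$.

## Appendix. The classical formula (5)

A solution of (1) is a function $f\in L^\infty(0,T;L^1_{\rm loc})$ such that
$$
\int_0^T\!\!\int\big(f\,\partial_t\psi+f\operatorname{div}(v\psi)+g\psi\big)+\int f_0\,\psi(0)=0\qquad\text{for all }\psi\in C_c^\infty(\mathbb R^n\times[0,T)).
$$

*Existence.* If $v,f_0,g$ are smooth, (5) is a solution by the ordinary chain rule. For general $v$ and smooth $f_0,g$, mollify $v$ in space and time. The fields converge in $L^1(0,T;L^\infty_{\rm loc})$, their divergences converge in $L^1(0,T;L^1_{\rm loc})$, and the flows converge locally uniformly. So the identity passes to the limit.

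General $f_0,g$ follow by density. Indeed, by (3) and (4), formula (5) defines a continuous map from $L^1_{\rm loc}\times L^1(0,T;L^1_{\rm loc})$ to $C([0,T];L^1_{\rm loc})$. This continuous representative is the one meant in the Theorem.

*Uniqueness.* We use the Friedrichs commutator argument, as in [9]. Let $f$ solve (1) with $f_0=0$ and $g=0$. Then $f_\varepsilon=f*\varphi_\varepsilon$ lies in $W^{1,1}(0,T;C^1_{\rm loc})$ and vanishes at time $0$. It satisfies $\partial_tf_\varepsilon+v\cdot\nabla f_\varepsilon=R_\varepsilon$, where, at each time,
$$
R_\varepsilon(x)=\int\big(f(y)-f(x)\big)\operatorname{div}_y\big[(v(y)-v(x))\varphi_\varepsilon(x-y)\big]\,dy .
$$
Subtracting $f(x)$ is allowed because the kernel has integral zero. The kernel is supported in $|y-x|\le\varepsilon$ and bounded by $C\varepsilon^{-n}\|\nabla v\|_\infty$. By continuity of translations and dominated convergence, $R_\varepsilon\to0$ in $L^1(0,T;L^1_{\rm loc})$.

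Integrating along trajectories gives $f_\varepsilon(t)=\int_0^tR_\varepsilon(\tau)\circ\Phi_\tau\,d\tau$. By (3) and (4), this tends to $0$ in $L^1_{\rm loc}$. Hence $f=0$. ∎
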